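\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem ABKKW (\cite{ABKKW})}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bx}{\operatorname{box}}

\title{Box covers and domination in coordinate tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X$ be a finite subset of $\R^d$. A set $P\subseteq X$ is a box cover of $X$ if every point of $X$ lies in an axis-parallel box spanned by two points of $P$. B\'ar\'any and Lehel proved in 1987 that there is a least number $g(d)$ such that every $X$ has a box cover of size at most $g(d)$. We determine this function asymptotically, showing that $g(d)=(1+o(1))\,2^{2^{d-1}}d\log_2 d$. The proof expresses $g(d)$ exactly as a sum of domination numbers of tournaments, one for each odd Boolean function of $d$ variables, and finds the asymptotic value of almost every term.
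\end{abstract}

\section{Introduction}

B\'ar\'any and Lehel \cite{BL} discovered that every finite point set in $\R^d$ is covered by the axis-parallel boxes spanned by pairs from a bounded number of its own points. Their bound on this number $g(d)$ was improved by Pach \cite{P}, then by Alon, Brightwell, Kierstead, Kostochka and Winkler \cite{ABKKW}, and then by P\'alv\"olgyi and Gy\'arf\'as \cite{PG}. As far as we know, the classical lower bound $2^{2^{d-1}}$ has never been improved.

Our approach resembles an idea that Gy\'arf\'as, Simonyi and T\'oth \cite{GST} used for Gallai colorings. To cover an edge-colored graph, they let the colors seen from one vertex orient the edges among its neighbors, and they look for a dominating set in the resulting digraph. They also construct digraphs that are hard to dominate by repeated blow-ups, in which $k$ vertices must miss one of $k+1$ blocks. A point set in $\R^d$ carries a natural edge-coloring, the color of a pair being its direction, and a point not yet covered orients every color. The upper bound of \cite{PG} is based on these orientations.

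Here we show, by a repeated blow-up, that passing from box covers to domination loses nothing. This leaves a domination problem for a typical orientation of the colors. We solve it asymptotically and so obtain an asymptotic formula for $g(d)$.

Subsection~\ref{coord} presents the domination problem and our results about it, and Subsection~\ref{boxes} derives the formula for $g(d)$. The domination results are proved in Section~\ref{proofs}. Section~\ref{concl} deals with the atypical orientations and with small dimensions. All logarithms have base $2$.

\subsection{Dominating coordinate tournaments}\label{coord}

A finite set $X\subset\R^d$ is in \emph{general position} if no two of its points agree in any coordinate. For distinct points $x,y$ of such a set let $s(x,y)\in\{-1,1\}^d$ be the vector of signs of the coordinates of $x-y$. We regard the pair $\{s(x,y),-s(x,y)\}$ as the \emph{color} of the edge $xy$, so there are $2^{d-1}$ colors.

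A function $f:\{-1,1\}^d\to\{-1,1\}$ is \emph{odd} if $f(-s)=-f(s)$ for all $s$. Let $\mathcal F_d$ be the set of odd functions; it has $2^{2^{d-1}}$ elements. Each $f\in\mathcal F_d$ orients the colors and defines a tournament $T_f(X)$ on $X$, in which $x$ sends an edge to $y$ when $f(s(x,y))=1$. These are the \emph{$d$-coordinate tournaments} of \cite{PG}. A set $S\subseteq X$ is \emph{dominating} if every other vertex receives an edge from $S$, and $\gamma(T)$ is the smallest size of a dominating set of $T$. Put
$$h(f)=\max_X\gamma(T_f(X)),$$
where $X$ runs over the finite subsets of $\R^d$ in general position. It is shown in \cite{PG}, by the method of \cite{ABKKW}, that the maximum exists and is $O(d\log d)$. Our main theorem says that a single point set is hard to dominate for nearly all $f$.

\begin{theorem}\label{main}
There is a constant $C$ such that for every large enough $d$ some finite set $X\subset\R^d$ in general position satisfies
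$$\gamma(T_f(X))\ge d\log d-Cd\log\log d$$
for all but at most a $2^{-d}$ fraction of the functions $f\in\mathcal F_d$.
\end{theorem}

The leading term is best possible. This follows by keeping track of the constant in the known argument.

\begin{theorem}\label{upper}
If $d$ is large enough, then $h(f)\le\lceil d\log d+3d\log\log d\rceil$ for every $f\in\mathcal F_d$.
\end{theorem}

The best studied case is that of the majority function, for odd $d$. For it the lower bound $\Omega(d/\log d)$ was given in \cite{ABKKW}, and Ai and Yi \cite{AY} recently proved that the true order is $d\log d$. A bound for one function is not enough for box covers, where the average over all of $\mathcal F_d$ matters. We do not use these two results.

\subsection{Application to box covers}\label{boxes}

For $p,p'\in\R^d$ let $\bx(p,p')$ be the smallest closed axis-parallel box containing $p$ and $p'$. A set $P\subseteq X$ is a \emph{box cover} of $X$ if $X\subseteq\bigcup_{p,p'\in P}\bx(p,p')$. The \emph{box-cover number} $g(d)$ is the least integer such that every finite $X\subset\R^d$ has a box cover of at most this size.

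There are $2^{2^{d-1}}$ points in $\R^d$ none of which lies in the box of two others, and de Bruijn showed that there are no more (see \cite{BL, PG}). This gives the lower bound below. The upper bounds of \cite{BL}, \cite{P} and \cite{ABKKW} were $(2d^{2^d}+1)^{d2^d}$, $2^{2^{d+2}}$ and $O(2^{2^d+d}d\log d)$, respectively, and the latest one is due to P\'alv\"olgyi and Gy\'arf\'as.

\begin{theorem}\label{known} {\rm (\cite{BL, PG})}
We have $2^{2^{d-1}}\le g(d)\le O\big(2^{2^{d-1}}d\log d\big)$.
\end{theorem}

Thus the following question, which goes back to \cite{BL}, remained open.

\begin{problem}\label{pro}
What is the order of growth of $g(d)$?
\end{problem}

\noindent
The answer is given by the next theorem. The inequality $g(d)\le\sum h(f)$ in it is from \cite{PG}.

\begin{theorem}\label{boxthm}
For every $d\ge1$ we have $g(d)=\sum_{f\in\mathcal F_d}h(f)$. Consequently, as $d\to\infty$,
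$$g(d)=2^{2^{d-1}}\,d\,\big(\log d+O(\log\log d)\big).$$
\end{theorem}

\begin{proof}
Ties in a coordinate can be broken arbitrarily, since a box cover of the perturbed set gives a box cover of the original one. So we consider only sets $X$ in general position.

We claim that $P$ is a box cover of $X$ if and only if it is dominating in $T_f(X)$ for every $f\in\mathcal F_d$. A point $x\notin P$ lies in $\bx(p,p')$ exactly when $s(p,x)=-s(p',x)$. If this holds for some $p,p'\in P$, then for every odd $f$ one of $p,p'$ sends an edge to $x$. If it holds for no pair, then some odd $f$ equals $-1$ on all the vectors $s(p,x)$, $p\in P$, and $x$ is not dominated in $T_f(X)$. This proves the claim. Taking the union of smallest dominating sets gives $g(d)\le\sum h(f)$.

For the reverse inequality let $k=2^{d-1}$, and let $\sigma_1,\dots,\sigma_k$ contain one sign vector of each color. Define
$$c_f=\sum_{j=1}^k3^{-j}f(\sigma_j)\,\sigma_j\qquad(f\in\mathcal F_d).$$
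Let $f\ne f'$, and let $j$ be the first index with $f(\sigma_j)\ne f'(\sigma_j)$. Since $\sum_{l>j}2\cdot3^{-l}<3^{-j}$, every coordinate of $c_f-c_{f'}$ has absolute value greater than $3^{-k}$, and $s(c_f,c_{f'})=f(\sigma_j)\sigma_j$. As $f$ is odd, $f(s(c_f,c_{f'}))=1$.

Now blow up each point $c_f$ to a set $X_f$ with $\gamma(T_f(X_f))=h(f)$, scaled and translated to lie within distance $3^{-k}/2$ of $c_f$ in the maximum norm. The union $X$ of these sets is in general position. By the previous paragraph, in $T_f(X)$ every edge between $X_f$ and $X\setminus X_f$ is directed away from $X_f$. Hence, if $P$ is a box cover of $X$, then $P\cap X_f$ is dominating in $T_f(X_f)$, and $|P\cap X_f|\ge h(f)$. Summing over $f$ proves the identity. The asymptotic formula follows from it by Theorems~\ref{main} and~\ref{upper}.
\end{proof}

\section{Proofs}\label{proofs}

In this section $d$ is large and $\lambda=\log d$. All implied constants are absolute. For a vertex $y$ of a tournament, $\hat N_-(y)$ consists of $y$ and the vertices that send an edge to $y$. We use Hoeffding's inequality in the following form: a sum of $N$ independent indicator variables deviates from its mean by at least $\varepsilon N$ in a given direction with probability at most $e^{-2\varepsilon^2N}$.

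We begin with the upper bound. It rests on the double sampling technique for $\varepsilon$-nets \cite{HW, KPW} and on the following consequence of linear programming duality.

\begin{theoremA}
The vertex set of every finite tournament carries a probability distribution $\mu$ such that $\mu(\hat N_-(y))\ge1/2$ for every vertex $y$.
\end{theoremA}

\begin{proof}[Proof of Theorem~\ref{upper}.]
Take such a distribution $\mu$ for $T_f(X)$. Put $u=\lceil d(\lambda+3\log\lambda)\rceil$, $\ell=\lceil\lambda\rceil$ and $N=(\ell+1)u$, and draw $N$ independent samples from $\mu$. If the first $u$ samples are not dominating, then they avoid some $\hat N_-(y)$. In that case, with conditional probability at least $1/2$, this set contains at least $\ell u/2$ of the remaining samples.

We may generate the samples by drawing them first and putting them in a uniformly random order afterwards. Once they are drawn, the position of $y$ relative to them in each coordinate determines which of them lie in $\hat N_-(y)$. This leaves at most $(2N+1)^d$ possibilities. A fixed collection of at least $\ell u/2$ samples avoids the first $u$ places with probability at most
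$$\Big(1-\frac{\ell}{2(\ell+1)}\Big)^u\le2^{-u}e^{u/\lambda}.$$
So the first $u$ samples fail to dominate with probability at most $2(2N+1)^d2^{-u}e^{u/\lambda}$. Since $N=O(d\lambda^2)$, this is at most $2^{-d\log\lambda+O(d)}<1$.
\end{proof}

The rest of the section is devoted to Theorem~\ref{main}. We need a set $X$ in which for every small $S\subseteq X$ some point sends an edge to all of $S$. In a random tournament the candidates for this point succeed independently. Here they do not, because $f$ has only $2^{d-1}$ independent values, while about $d^d$ candidates are needed. Subsection~\ref{cells} provides enough candidates for every $S$, Subsection~\ref{overlap} bounds their correlations, and Subsection~\ref{finish} combines the two.

Put
$$w=\Big\lfloor\frac d{20\lambda}\Big\rfloor,\qquad q=d-20w,\qquad t=\lfloor q(\lambda-22\log\lambda)\rfloor,\qquad\alpha=\frac1{4(t+1)}.$$
Then $d/2\le q\le d\le t$ and $t+1\le q\lambda$, and also $t=d\lambda-O(d\log\lambda)$.

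Let $S$ be a set of $t$ points of $(0,1)^q$ in general position. Write $\rho_i(x)\in\{1,\dots,t\}$ for the rank of $x\in S$ in the $i$-th coordinate, counted from below. The $i$-th coordinates of $S$ cut $(0,1)$ into $t+1$ open \emph{gaps}, which we number $0,\dots,t$ from below. Choosing one gap in each coordinate gives a \emph{cell} of $S$, and we identify the cells with the elements of $\Omega=\{0,\dots,t\}^q$. For $x\in S$ the vector $s(y,x)$ is the same for all points $y$ of a cell $r$. We denote it by $p(r,x)$; its $i$-th entry is $1$ exactly when $\rho_i(x)\le r_i$.

The other $20w$ coordinates are divided into $w$ groups of size $20$. A \emph{tag} is a vector in $\{-1,0,1\}^{20w}$ with exactly one nonzero entry in each group. There are $40^w\le2^d$ tags.

\subsection{A point set that meets many cells}\label{cells}

The counting in the next lemma resembles the pigeonhole step in \cite{GST}. A set of $t$ points creates $t+1$ gaps in each coordinate, but the freedom of choosing it from $n$ random points is only enough to make $t$ gaps' worth of them very short.

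\begin{lemma}\label{rich}
Let $n=2^{d^4}$. There is a set $V$ of $n$ points of $(0,1)^q$ in general position, each carrying a tag, with the following property. For every $t$-element set $S\subseteq V$, at least $\alpha|\Omega|$ cells of $S$ contain points of $V$ with every possible tag.
\end{lemma}

\begin{proof}
Choose the $n$ points and their tags uniformly and independently. The points are almost surely in general position. Let $S$ consist of the points with $t$ given indices, and let $G$ be the product of the lengths of all its $(t+1)q$ gaps.

In one coordinate the vector of gap lengths is uniformly distributed on a simplex. By Dirichlet's integral, and as the coordinates are independent,
$$\E\,G^{\alpha-1}=\bigg(\frac{t!\,\Gamma(\alpha)^{t+1}}{\Gamma((t+1)\alpha)}\bigg)^q\le\alpha^{-2(t+1)q}=2^{O(d^2\lambda^2)}.$$
Here we used $t!\le\alpha^{-t}$, $\Gamma(\alpha)\le1/\alpha$ and $\Gamma(1/4)>1$. Since $(1-\alpha)(t+1/2)>t+1/4$, Markov's inequality shows that $G\le n^{-t-1/2}$ has probability at most $2^{O(d^2\lambda^2)}n^{-t-1/4}$. There are at most $n^t$ choices of the indices. So with probability $1-o(1)$ every $S$ has $G>n^{-t-1/2}$.

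For such an $S$, the average of the nonnegative quantity $\log(1/\mathrm{volume})$ over all cells equals
$$\frac{\log(1/G)}{t+1}<(1-2\alpha)\log n.$$
Hence the fraction of cells of volume less than $n^{\alpha-1}$ is at most $(1-2\alpha)/(1-\alpha)\le1-\alpha$. Call the other cells \emph{large}.

Finally, condition on the points of $S$, and fix a large cell and a tag. The probability that none of the other $n-t$ points lies in this cell and has this tag is at most $\exp(-n^\alpha2^{-d-1})$. Here $n^\alpha\ge2^{d^2}$, while the number of choices for the indices, the cell and the tag is at most $n^t|\Omega|2^d\le2^{d^6}$. So with probability $1-o(1)$ every large cell of every $S$ contains every tag.
\end{proof}

\subsection{Cells with few common sign vectors}\label{overlap}

For two cells $r,r'$ of $S$ define
$$U(r,r')=\{x\in S:\ p(r,x)=p(r',x')\text{ for some }x'\in S\}.$$
Nothing is assumed about the $q$ orders of $S$ in the following lemma. This is essential, because $V$ is large enough to contain very special sets $S$.

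\begin{lemma}\label{moment}
Let $S$ be any set of $t$ points of $(0,1)^q$ in general position, and let $R\subseteq\Omega$ satisfy $|R|\ge\alpha|\Omega|$. Then there is a nonempty set $R'\subseteq R$ such that
$$\frac1{|R'|^2}\sum_{r,r'\in R'}2^{|U(r,r')|}\le2^{O(d/\lambda^3)}.$$
\end{lemma}

\begin{proof}
Put $\theta=\lambda^{-4}$, $\Delta=\lambda^7$ and $L=\lceil\lambda^{19}\rceil$. Let $\nu(r,r')$ be the number of coordinates $i$ with $|r_i-r'_i|\le2L$. We will find a large set $R'\subseteq R$ such that
\begin{equation}\label{key}
|U(r,r')|\le\frac tq\,\nu(r,r')+6\theta t\qquad\text{for all }r,r'\in R'.
\end{equation}
The sets $U(r,r')$ are too many for a union bound, so we will enclose them in a small family of containers, in the manner of Kleitman and Winston \cite{KW}.

\medskip\noindent
\emph{Close pairs.} Call two distinct points $x,x'\in S$ \emph{close} if $\sum_i|\rho_i(x)-\rho_i(x')|\le\Delta q$. In each coordinate the rank distances from $x$ to $b$ other points add up to at least $b^2/4$. So if $b$ points are close to $x$, then $qb^2/4\le b\Delta q$, that is, $b\le4\Delta$.

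Let $B_i$ be the set of those $x\in S$ that are close to some $x'$ with $|\rho_i(x)-\rho_i(x')|>L$. For a given close pair this inequality holds in at most $\Delta q/L$ coordinates. Therefore
\begin{equation}\label{bad}
\sum_i|B_i|\le t\cdot4\Delta\cdot\frac{\Delta q}L\le\theta tq.
\end{equation}

Say that coordinate $i$ of a cell $r$ \emph{separates} $x$ and $x'$ if $p(r,x)$ and $p(r,x')$ differ in their $i$-th entry. Let $r$ be a uniformly random cell, and put each coordinate into a set $A$ independently with probability $\theta$. Distinct points $x,x'$ that are not close are separated by no coordinate of $A$ with probability
$$\prod_i\Big(1-\theta\,\frac{|\rho_i(x)-\rho_i(x')|}{t+1}\Big)\le e^{-\theta\Delta q/(t+1)}\le e^{-\lambda^2}.$$
By two applications of Markov's inequality we can fix a set $A$ with $|A|\le3\theta q$ such that all but a fraction $2t^2e^{-\lambda^2}=o(\alpha)$ of the cells $r$ have the following property.

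\begin{itemize}
\item[(a)] Any two distinct points of $S$ that are not close are separated by a coordinate of $r$ belonging to $A$.
\end{itemize}

\noindent
\emph{Containers.} For a coordinate $i$ and $a\in\{0,\dots,t\}$ define two \emph{windows}
\begin{align*}
I^+(i,a)&=\{x\in S\setminus B_i:\ a<\rho_i(x)\le a+L\},\\
I^-(i,a)&=\{x\in S\setminus B_i:\ a-L<\rho_i(x)\le a\}.
\end{align*}
A \emph{container} is a set obtained from $S$ by deleting the union of at most $t/(\theta L)$ windows. The number of containers is at most
$$(2q(t+1)+1)^{t/(\theta L)}=e^{O(d/\lambda^{13})}.$$
For a container $Y$, call $(i,a)$ \emph{$Y$-rich} if both $I^+(i,a)$ and $I^-(i,a)$ contain at least $\theta L$ elements of $Y$.

To count rich pairs, fix $i$ and divide the ranks into $\lceil t/L\rceil$ intervals of length at most $L$. In each interval discard the lowest $\lceil\theta L\rceil$ and the highest $\lceil\theta L\rceil$ elements of $Y\setminus B_i$, or all of them if there are fewer. If $x\in Y\setminus B_i$ is not discarded, then $(i,\rho_i(x))$ is $Y$-rich. Thus $(i,a)$ is $Y$-rich for at least $|Y|-|B_i|-3\theta t$ values of $a$.

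By (\ref{bad}), for a uniformly random cell $r$ the expected number of coordinates $i$ for which $(i,r_i)$ is $Y$-rich is at least
$$\frac{q(|Y|-4\theta t)}{t+1}\ge q\Big(\frac{|Y|}t-5\theta\Big).$$
This number is a sum of $q$ independent indicators, so it falls below its mean by $\theta q$ with probability at most $e^{-2\theta^2q}\le e^{-d/\lambda^8}$. Summing over the containers, all but an $o(\alpha)$ fraction of the cells $r$ have the following property.

\begin{itemize}
\item[(b)] For every container $Y$, the pair $(i,r_i)$ is $Y$-rich for at least $q(|Y|/t-6\theta)$ coordinates $i$.
\end{itemize}

\noindent
\emph{The choice of $R'$.} At least $\alpha|\Omega|/2$ cells of $R$ satisfy both (a) and (b). Among these, let $R'$ be a largest set of cells that agree in all coordinates of $A$. Then
\begin{equation}\label{size}
\frac{|\Omega|}{|R'|}\le\frac2\alpha\,(t+1)^{3\theta q}=2^{O(d/\lambda^3)}.
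\end{equation}

To prove (\ref{key}), let $r,r'\in R'$ and $U=U(r,r')$. Suppose that $p(r,x)=p(r',x')$. Since $r$ and $r'$ agree on $A$, no coordinate of $r$ in $A$ separates $x$ and $x'$. By (a), the points $x$ and $x'$ are equal or close.

Assume that $r'_i>r_i+2L$. If such an $x$ were in $I^+(i,r_i)$, then the $i$-th entry of $p(r,x)=p(r',x')$ would be $-1$. This gives $\rho_i(x')>r'_i>\rho_i(x)+L$, so $x\in B_i$, which is impossible for an element of this window. Hence $I^+(i,r_i)$ is disjoint from $U$. In the same way, $I^-(i,r_i)$ is disjoint from $U$ if $r'_i<r_i-2L$. So each of the $q-\nu(r,r')$ coordinates $i$ with $|r_i-r'_i|>2L$ has a window at $r_i$ that is disjoint from $U$.

Start with $Y=S$. As long as one of these windows has at least $\theta L$ elements in the current set $Y$, delete it from $Y$. The process stops after at most $t/(\theta L)$ steps, with a container $Y\supseteq U$. None of the $q-\nu(r,r')$ coordinates above is $Y$-rich at $r_i$. Therefore (b) gives
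$$\nu(r,r')\ge q\Big(\frac{|Y|}t-6\theta\Big)\ge q\Big(\frac{|U|}t-6\theta\Big),$$
which is (\ref{key}).

Finally, fix $r\in R'$. For a uniformly random $r'\in\Omega$ the events $|r_i-r'_i|\le2L$ are independent, and each has probability at most $(4L+1)/(t+1)\le6\lambda^{19}/d$. Also $2^{t/q}\le d/\lambda^{22}$. So by (\ref{key}),
$$\frac1{|R'|}\sum_{r'\in R'}2^{|U(r,r')|}\le2^{6\theta t}\,\frac{|\Omega|}{|R'|}\cdot\frac1{|\Omega|}\sum_{r'\in\Omega}2^{(t/q)\nu(r,r')}\le2^{6\theta t}\,\frac{|\Omega|}{|R'|}\Big(1+\frac6{\lambda^3}\Big)^q.$$
By (\ref{size}) and $\theta t\le d/\lambda^3$, the last expression is $2^{O(d/\lambda^3)}$. Averaging over $r\in R'$ gives the lemma.
\end{proof}

\subsection{Almost all orientations}\label{finish}

Lemma~\ref{moment} gives each set $S$ only a modest chance of failing to dominate. The tags allow us to repeat the experiment independently many times. They also keep us from requiring $f=1$ on two opposite vectors.

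\begin{proof}[Proof of Theorem~\ref{main}.]
Let $V$ be given by Lemma~\ref{rich}. Append to each point of $V$ its tag as $20w$ further coordinates, and perturb these new coordinates by less than $1/2$ to reach general position. This gives a set $X\subset\R^d$ of $n$ points, which we identify with $V$. Choose $f\in\mathcal F_d$ uniformly at random. Note that on any set of sign vectors with no opposite pair, the values of $f$ are independent and uniform.

Fix a $t$-element set $S\subseteq X$. We bound the probability that it is dominating.

Choose one tag coordinate from each of the $w$ groups at random, forming a set $W$. The tag of a given $x\in S$ is nonzero in more than $w/10$ coordinates of $W$ with probability at most $e^{-w/200}<1/t$. So we can fix $W$ such that this happens for no $x\in S$.

A Hamming ball of radius $w/5$ in $\{-1,1\}^W$ has at most $2^we^{-0.18w}$ elements. Hence a greedy choice gives a set $\mathcal K\subseteq\{-1,1\}^W$ with $|\mathcal K|\ge e^{0.18w}/2$ such that, for distinct $c,c'\in\mathcal K$, the distance of $c$ from both $c'$ and $-c'$ exceeds $w/5$. Let $Z_c$ be the set of those $s\in\{-1,1\}^d$ that differ from $c$ in at most $w/10$ coordinates of $W$. The $2|\mathcal K|$ sets $Z_c$ and $-Z_c$, $c\in\mathcal K$, are pairwise disjoint. Thus the values of $f$ on $\bigcup_{c\in\mathcal K}Z_c$ are independent and uniform.

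Let $R$ be the set of cells of $S$, with respect to the first $q$ coordinates, that contain every tag. Take $R'\subseteq R$ from Lemma~\ref{moment}. Fix $c\in\mathcal K$. For each $r\in R'$ pick a point $y_r\in X\setminus S$ in the cell $r$ whose tag equals $c$ on $W$, and put
$$Q_r=\{s(y_r,x):x\in S\}.$$
If the tag of $x$ is zero in a coordinate $j\in W$, then the $j$-th entry of $s(y_r,x)$ is $c_j$. So $Q_r\subseteq Z_c$ by the choice of $W$. The first $q$ entries of $s(y_r,x)$ form $p(r,x)$, and therefore $|Q_r\cap Q_{r'}|\le|U(r,r')|$.

Consider the random variable
$$\xi_c=\frac1{|R'|}\sum_{r\in R'}2^{|Q_r|}\,\mathbf 1[\,f=1\text{ on }Q_r\,].$$
We have $\E\,\xi_c=1$, and by Lemma~\ref{moment},
$$\E\,\xi_c^2=\frac1{|R'|^2}\sum_{r,r'\in R'}2^{|Q_r\cap Q_{r'}|}\le2^{O(d/\lambda^3)}.$$
By the Cauchy--Schwarz inequality, $\xi_c>0$ with probability at least $2^{-O(d/\lambda^3)}$. When this happens, some $y_r\notin S$ sends an edge to every point of $S$, so $S$ is not dominating in $T_f(X)$.

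The variable $\xi_c$ depends only on the values of $f$ on $Z_c$, so the variables $\xi_c$, $c\in\mathcal K$, are independent. Hence $S$ is dominating with probability at most
$$\exp\big(-|\mathcal K|\,2^{-O(d/\lambda^3)}\big)\le\exp\big(-2^{d/(100\lambda)}\big).$$
There are at most $n^t\le2^{d^6}$ sets $S$. So with probability at least $1-2^{-d}$ none of them is dominating, and then $\gamma(T_f(X))>t=d\log d-O(d\log\log d)$.
\end{proof}

\section{On the exceptional functions}\label{concl}

Some functions must be excluded in Theorem~\ref{main}. If $f(s)=s_i$ or $f(s)=-s_i$ for some $i$, then $T_f(X)$ is transitive and $h(f)=1$. We now show that these $2d$ functions are the only ones with $h(f)<3$. By Theorem~\ref{boxthm} this improves the lower bound of Theorem~\ref{known} in every dimension $d\ge3$. The first half of the argument is Kalai's proof of Arrow's theorem \cite{K}.

\begin{prop}\label{three}
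If $f\in\mathcal F_d$ is not of the form $f(s)=\pm s_i$, then $h(f)\ge3$. Hence
$$g(d)\ge3\cdot2^{2^{d-1}}-4d\qquad\text{for every }d\ge1.$$
\end{prop}

\begin{proof}
Suppose first that $T_f(X)$ never contains a cyclic triangle. Order three points $x,y,z$ uniformly and independently in each coordinate, and put $s=s(x,y)$, $s'=s(y,z)$ and $s''=s(z,x)$. The values $f(s),f(s'),f(s'')$ are never all equal, so their three pairwise products add up to $-1$. By symmetry $\E f(s)f(s')=-1/3$.

Write $f(s)=\sum_Ja_J\prod_{i\in J}s_i$, where $J$ runs over the sets of coordinates and $\sum_Ja_J^2=1$. Since $\E\,s_is'_i=-1/3$, we get $\sum_J(-1/3)^{|J|}a_J^2=-1/3$. This forces $a_J=0$ unless $|J|=1$. A linear function with values $\pm1$ and no constant term is of the form $\pm s_i$.

So for any other $f$ there are three points forming a cyclic triangle. Replace each of them by a small copy of the same triple. In the resulting tournament any two vertices miss one of the three parts. The part to which the missed part sends its edges can be dominated only from inside, which takes both vertices. But then the missed part is not dominated. Thus $h(f)\ge3$, and the bound on $g(d)$ follows from Theorem~\ref{boxthm}.
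\end{proof}

The bound of Proposition~\ref{three} gives the correct values $g(1)=2$ and $g(2)=4$. For $d=3$, as noted in \cite{PG}, the sixteen odd functions are the six functions $\pm s_i$, eight functions obtained from majority by reflecting coordinates, and the two functions $\pm s_1s_2s_3$. Reflections do not change $h$, and $h=3$ for majority by \cite{ABKKW}. Writing $m=h(s_1s_2s_3)$, Theorem~\ref{boxthm} gives
$$g(3)=30+2m.$$
P\'alv\"olgyi and Gy\'arf\'as proved $g(3)\le30+2m$ and $m\le17$, and they asked for the value of $m$. We do not determine it, but their question is now equivalent to finding $g(3)$, and $36\le g(3)\le64$.

\end{document}
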